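\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\PR}{\mathbf P}
\newcommand{\EX}{\mathbf E}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Inversion invariance of the nested simple conformal loop ensembles\\ from Brownian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kemppainen and Werner proved that for $\kappa\in(8/3,4]$, the nested conformal loop ensemble in the full plane is invariant in law under $z\mapsto 1/z$. We give a short proof which uses the Brownian loop soup and no properties of SLE curves.
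\end{abstract}

\section{Introduction}

For $\kappa\in(8/3,4]$, the conformal loop ensemble CLE$_\kappa$ in a simply connected domain $D$ is a random countable family of disjoint simple loops, none of which surrounds another \cite{Sh,ShW}. It can be read off from a Brownian loop soup in $D$: group the Brownian loops into clusters and keep the outer boundaries of the outermost clusters. This is the only description that we shall use.

Drawing an independent CLE$_\kappa$ inside each loop, and repeating indefinitely, gives the \emph{nested} CLE$_\kappa$ in $D$. When $D$ is a centred disc whose radius tends to infinity, the loops that meet a given bounded set converge in law. The limit is the \emph{full-plane} nested CLE$_\kappa$ \cite{KW,MWW}. It is built from the outside in, so the construction singles out the point at infinity. The main theorem of \cite{KW} says that the limit keeps no trace of this.

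\begin{theorem}\label{main}
For every $\kappa\in(8/3,4]$, the law of the full-plane nested CLE$_\kappa$ is invariant under $z\mapsto1/z$, and hence under all M\"obius transformations of the Riemann sphere.
\end{theorem}

The proof in \cite{KW} reduces this to a symmetry of a measure on single loops. It obtains that symmetry from the inversion invariance of the SLE$_{8/3}$ loop measure \cite{W}, the exploration of CLE by SLE bubbles, the reversibility of SLE, and a left--right refinement of the Minkowski content estimates of \cite{LR}. The measure has since been identified with Zhan's M\"obius invariant SLE loop measure \cite{Z} by means of Liouville quantum gravity \cite{ACSW}. The uniqueness theorems of \cite{BJ,CG} also give the symmetry of a measure that is known to satisfy conformal restriction on both sides of the loop. The possibility of checking restriction with loop soups is raised in \cite{ACSW}, but for outer boundaries of clusters it is evident only on the outer side. The analogue of Theorem \ref{main} for $\kappa\in(4,8)$ is in \cite{GMQ}.

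Our argument goes as follows. Consider the intensity measure of the outer boundaries of the Brownian clusters that surround the origin in $D$. It depends on $D$ only through an explicit density, so all these measures come from a single measure $\nu$, defined in Section \ref{s:nu}.

\begin{theorem}\label{second}
The measure $\nu$ is invariant under $z\mapsto1/z$. It is a constant multiple of the intensity measure of the loops that surround the origin in the full-plane nested CLE$_\kappa$.
\end{theorem}

To see why $\nu$ is symmetric, cut a hole in $D$. The intensity measure then changes by the explicit density and by an unknown factor $G$, which describes how the cluster feels the hole. Since the loop soup in an annulus is conformally invariant, the failure of $G$ to be a function of the conformal modulus defines a homomorphism from the analytic diffeomorphisms of the circle to $\R$. Averaging over rotations shows that this homomorphism vanishes. One can then express $\nu$ in terms of moduli of random annuli, and a modulus does not distinguish inside from outside.

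Apart from classical facts, we rely on the loop-soup construction of \cite{ShW} and on one short lemma of Qian and Werner \cite{QW}. Several ideas are also borrowed. The reduction to a one-loop measure and the coupling scheme of Section \ref{s:limit} follow \cite{KW}. Lemma \ref{cg} is an annulus version of an identity of Cai and Gao \cite{CG}. Turning a restriction cocycle into a homomorphism on circle diffeomorphisms is an idea of Benoist \cite{Be}, who then uses that this group is perfect. A chordal restriction property for the loops that touch a cluster boundary, akin to Lemma \ref{ratio}, is due to Qian \cite{Q}. We use no result of \cite{KW}, and we neither need nor reprove its statements about the SLE$_{8/3}$ loop soup.

Section 2 defines $\nu$. Section 3 constructs the full-plane CLE and derives both theorems from the symmetry of $\nu$, which is proved in Section 4.

\section{Cluster boundaries in the Brownian loop soup}

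\subsection{Loop soups in domains and in annuli}

We fix $\kappa$ and omit it from the notation. Write $\U$ for the open unit disc, $B_r=\{|z|\le r\}$ and $\iota(z)=1/z$. Complements are taken in the Riemann sphere. We use the following terms.
\begin{itemize}
\item A \emph{domain} $D$ is a bounded simply connected open set containing $0$. Its conformal radius seen from $0$ is $\CR(D)$.
\item A \emph{hole} $K$ is a compact connected subset of $\C$ with connected complement and with $0$ in its interior.
\item An \emph{annulus} is a set $A=D\setminus K$ with $K\subset D$. A conformal map between annuli is \emph{direct} if it sends outer boundary to outer boundary. Annuli with the same modulus, such as $A$ and $\iota A$, are related by a direct map.
\item A \emph{curve} $\gamma$ is a Jordan curve surrounding $0$. Its interior is $D_\gamma$, and we put $[\gamma]=D_\gamma\cup\gamma$ and $\CR(\gamma)=\CR(D_\gamma)$. The homeomorphism $\psi_\gamma:[\gamma]\to\overline\U$ is conformal in $D_\gamma$, with $\psi_\gamma(0)=0$ and $\psi_\gamma'(0)>0$.
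\end{itemize}
Curves carry the Borel $\sigma$-field of the Hausdorff distance. It is generated by the events $\{\gamma\subset A\}$ with $A$ an annulus, and the intersection of two such events is either empty or of the same form.

Let $\mu$ be the Brownian loop measure of \cite{LW}, multiplied by the intensity that corresponds to $\kappa$ in \cite{ShW}. Take a Poisson process with intensity $\mu$. Its loops contained in an open set $O$ form the \emph{soup} $\LL_O$. Two loops are in the same \emph{cluster} if a finite chain of successively intersecting loops joins them, and we identify a cluster with the union of its loops. The \emph{filling} of a cluster is its closure together with the bounded components of the complement of that closure. We need three standard facts.
\begin{itemize}
\item[(F1)] A conformal map from $O$ onto $O'$ sends $\LL_O$ to a soup in $O'$ \cite{LW}. In particular $\mu$ is M\"obius invariant. The loops in a bounded set with diameter at least $\delta>0$ have finite mass. The loops that stay in a given annulus and surround its hole have positive mass.
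\item[(F2)] If $S$ is connected and is not a point, then $\mu$-almost every loop that meets $\overline S$ meets $S$. (Just after hitting $\overline S$, a Brownian path encircles the hitting point at arbitrarily small scales.)
\item[(F3)] Almost surely, each cluster of $\LL_\U$ lies in the filling of an outermost cluster. These fillings are disjoint closed Jordan domains contained in $\U$, and for each $\delta>0$ only finitely many have diameter above $\delta$. Their boundaries form a CLE \cite[Theorems 1.5 and 1.6, and Section 9]{ShW}.
\end{itemize}
By (F1) and (F3), if $D$ is a domain and $F\subset D$ is compact, then almost surely
\begin{equation}\label{compact}
\text{the union of the clusters of $\LL_D$ that meet $F$ is relatively compact in $D$.}
\end{equation}
By inversion, the same holds when $D$ is the complement of a hole. Hence in an annulus $A$, each cluster of $\LL_A$ is almost surely relatively compact in $A$.

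Let $\gamma_1$ be the loop that surrounds $0$ in the CLE of $\LL_D$, and let $Q(D,\cdot)$ be its law. When $D=\U$, the annuli $\{2^{-k}<|z|<2^{1-k}\}$ independently contain a loop around $0$, each with the same positive probability. So $\gamma_1$ exists, and $\log(1/\CR(\gamma_1))$ has an exponential tail.

Call a cluster \emph{separating} if its closure separates $0$ from $\infty$. As in \cite{SWW}, put
\[
u(A)=\PR(\LL_A\text{ has no separating cluster}).
\]
This depends only on the modulus of $A$, and it decreases when $A$ grows. It is also positive. Indeed, if $u(\U\setminus B_r)=0$, then $\gamma_1$ almost surely surrounds $B_r$. By conformal invariance, the CLE loop around any given point then surrounds a hyperbolic ball of fixed radius centred at that point. A single loop would then surround a dense subset of $\U$, contrary to (F3).

\subsection{Frontiers}

For a family of loops $\LL$, let $\LL^\gamma$ be the subfamily of those contained in $[\gamma]$. Say that $\gamma$ is a \emph{frontier} of $\LL$ if
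\begin{itemize}
\item $\gamma$ is contained in the closure of one cluster of $\LL^\gamma$, and
\item every loop of $\LL$ that meets $\gamma$ belongs to $\LL^\gamma$.
\end{itemize}
Such a cluster is a cluster of $\LL$ with filling $[\gamma]$, so distinct frontiers have distinct clusters. By (F3), $\gamma_1$ is a frontier of $\LL_D$. For a domain or an annulus $O$, let $n_O$ be the intensity measure of the frontiers $\gamma\subset O$ of $\LL_O$. These measures are invariant under conformal maps of domains that fix $0$, and under direct maps of annuli. We also write
\[
\lambda_O(\gamma,W)=\mu(\ell\subset O:\ \ell\text{ meets both }\gamma\text{ and }W).
\]

The \emph{marked measure} is obtained by sampling $\LL_D$ and choosing a frontier $\gamma$ according to the counting measure. Under it, the law of $(\gamma,\LL_D^\gamma)$ is $\sigma$-finite, because the expected number of clusters containing a loop of diameter at least $\delta$ is finite.

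\begin{lemma}\label{outside}
For domains $D'\subset D$, we have $n_D(\de\gamma)=e^{-\lambda_D(\gamma,D'^c)}\,n_{D'}(\de\gamma)$ on $\{\gamma\subset D'\}$. Under the marked measure, given $\gamma$ and $\LL_D^\gamma$, the remaining loops form a soup in $D\setminus[\gamma]$.
\end{lemma}

\begin{proof}
A curve $\gamma\subset D'$ is a frontier of $\LL_D$ exactly when it is a frontier of $\LL_{D'}$ and no loop of the independent Poisson process $\LL_D\setminus\LL_{D'}$ meets it. This gives the first claim. It also shows that on $\{\gamma\subset D'\}$, given $\gamma$ and $\LL_D^\gamma$, the loops that leave $D'$ form a Poisson process whose intensity is $\mu$ restricted to the loops in $D$ that leave $D'$ and miss $\gamma$. This holds simultaneously for all polygons $D'$ with rational vertices. Letting $D'$ decrease to $[\gamma]$ gives the second claim.
\end{proof}

The marked frontier is $\gamma_1$ exactly when the soup outside it has no separating cluster. Therefore
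\begin{equation}\label{Qu}
Q(D,\de\gamma)=u(D\setminus[\gamma])\,n_D(\de\gamma).
\end{equation}
(A similar formula for Brownian motion appears in \cite{CFSX}.) Moreover, given $\gamma_1$, the loops outside $\gamma_1$ form a soup conditioned to have no separating cluster. The loops in $[\gamma_1]$ have the same conditional law as under the marked measure.

\subsection{The measure $\nu$}\label{s:nu}

Let $V$ and $W$ be disjoint closed sets, each containing a Jordan curve. Following the idea of \cite{FL}, we renormalize the mass of the loops that meet both:
\[
\Lambda(V,W)=\int\Big(\ind_{\{\ell\text{ meets }V\text{ and }W\}}-\ind_{\{\ell\text{ meets }\partial B_{1/2}\text{ and }\partial B_2\}}\Big)\,\mu(\de\ell).
\]
Where the integrand is not zero, $\ell$ has spherical diameter bounded below and avoids one of four fixed Jordan curves. Either side of a Jordan curve is bounded after a M\"obius map, so the integral converges absolutely by (F1). We have $\Lambda(\iota V,\iota W)=\Lambda(V,W)$, and for $\gamma\subset O'\subset O$,
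\begin{equation}\label{cocycle}
\Lambda(\gamma,O'^c)=\Lambda(\gamma,O^c)+\lambda_O(\gamma,O'^c).
\end{equation}

By \eqref{cocycle} and Lemma \ref{outside}, the measures $e^{-\Lambda(\gamma,D^c)}n_D(\de\gamma)$ agree wherever they are both defined. They are therefore the restrictions of one measure $\nu$ on curves. For a domain or an annulus $O$, put
\[
\nu_O(\de\gamma)=\ind_{\{\gamma\subset O\}}\,e^{\Lambda(\gamma,O^c)}\,\nu(\de\gamma).
\]
Thus $\nu_D=n_D$ for domains. For every annulus $A=D\setminus K$,
\begin{equation}\label{finite}
0<\nu(\gamma\subset A)<\infty .
\end{equation}
For the lower bound, note that $\gamma_1\subset A$ whenever a loop of $\LL_A$ surrounds $K$. For the upper bound, \eqref{Qu} gives $n_D(\gamma\subset A)\le1/u(A)$, and $\Lambda(\gamma,D^c)\ge\Lambda(K,D^c)$ when $\gamma\subset A$.

\section{The full-plane CLE and its symmetry}

\subsection{The chain of loops around the origin}

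Let $\Gamma_D$ be the nested CLE in $D$. Its loops $\gamma_1,\gamma_2,\ldots$ around $0$ form a Markov chain with kernel $Q(\gamma,\cdot):=Q(D_\gamma,\cdot)$. By \eqref{Qu},
\begin{equation}\label{kernel}
Q(\gamma,\de\gamma')=\ind_{\{\gamma'\subset D_\gamma\}}\,u(D_\gamma\setminus[\gamma'])\,e^{\Lambda(\gamma,\gamma')}\,\nu(\de\gamma').
\end{equation}
The curves $\psi_{\gamma_n}(\gamma_{n+1})$ are i.i.d. Hence $-\log\CR(\gamma_n)$ is a random walk, whose steps $\xi$ are positive and have an exponential tail. For a suitable $\rho<1$, infinitely many of these i.i.d.\ curves lie in $B_\rho$. Koebe's growth theorem then shows that $\gamma_n$ shrinks to $\{0\}$.

For an annulus $A$, define a random family of loops $X(A)$ as follows. Condition $\LL_A$ to have no separating cluster, take the outer boundaries of its outermost clusters, and add an independent nested CLE inside each of them. By the remark after \eqref{Qu}, given the chain $(\gamma_n)$, the rest of $\Gamma_D$ consists of independent copies of $X(A)$ in the successive annuli $A$ that the chain cuts out of $D$. The filling of a non-separating cluster is the complement of the component that contains both $0$ and $\infty$. So (F1) gives
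\begin{equation}\label{gap}
\iota X(A)=X(\iota A)\quad\text{in law.}
\end{equation}

\subsection{The full-plane limit}\label{s:limit}

Let $A_0=\{1/16<|z|<1/8\}$.

\begin{proposition}\label{limit}
For each $r>0$, the family of loops of $\Gamma_D$ that meet $r\U$ converges in total variation as $\CR(D)\to\infty$, uniformly in $D$. In the limit, with positive probability, some loop in $A_0$ surrounds $0$.
\end{proposition}

\begin{proof}
Fix $M>1$. We first find a non-zero measure $\beta$ on the curves in $A_0$ such that $Q(D,\cdot)\ge\beta$ whenever $1\le\CR(D)\le M$. Such a domain contains $\U/4$. Let $f:D\to\U$ be conformal with $f(0)=0$. By Koebe's theorems there is $\delta=\delta(M)>0$ such that $f(B_{1/16})\supset B_\delta$, and such that $f$ maps every loop that meets $B_{1/8}$ and leaves $\U/4$ to a loop of diameter at least $\delta$. By \eqref{Qu} and Lemma \ref{outside}, we can take
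\[
\beta=u(\U\setminus B_\delta)\,e^{-\mu(\ell\subset\U:\ \operatorname{diam}\ell\ge\delta)}\,\ind_{\{\gamma\subset A_0\}}\,n_{\U/4},
\]
which is not zero by \eqref{finite}.

Now let $\CR(D)\ge Ms$, and let $T$ be the first index with $\CR(\gamma_T)<Ms$. By Lorden's inequality \cite{Lo}, the overshoot $\log(Ms/\CR(\gamma_T))$ has mean at most $C_0=\EX(\xi^2)/\EX(\xi)$. Choose $M=e^{2C_0}$. Then $\CR(\gamma_T)\ge s$ with probability at least $1/2$, so the law of $\gamma_{T+1}/s$ dominates $\beta/2$. Let $p>0$ be the mass of $\beta/2$.

For $R\ge4r$, let $\omega(R)$ be the supremum of the total variation distances between the laws in the statement, over pairs of domains with conformal radius at least $R$. Given two domains with conformal radius at least $Ms>R$, couple their curves $\gamma_{T+1}$ so that they coincide with probability at least $p$. A curve with conformal radius at least $R$ surrounds $r\U$, and the loops inside $\gamma_{T+1}$ form a nested CLE. Bounding $\PR(\CR(\gamma_{T+1})<R)$ by Markov's inequality, we get
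\[
\omega(Ms)\le(1-p)\,\omega(R)+\frac{2(C_0+\EX(\xi))}{\log(Ms/R)} .
\]
Let $s\to\infty$ and then $R\to\infty$. The limit of the non-increasing function $\omega$ satisfies $\omega(\infty)\le(1-p)\omega(\infty)$, so it is $0$. The last claim follows by taking $s=1$.
\end{proof}

The limit is the full-plane nested CLE, which we denote by $\Gamma_\C$. Comparing the discs $R\U$ and $aR\U+b$ shows that its law is invariant under all maps $z\mapsto az+b$ with $a\ne0$.

\subsection{From the symmetry of $\nu$ to the two theorems}

The following statement is proved in Section 4.

\begin{proposition}\label{sym}
The measure $\nu$ is invariant under $\iota$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
By \eqref{kernel} and Proposition \ref{sym}, the measure $\nu(\de\gamma)Q(\gamma,\de\gamma')$ is invariant under $(\gamma,\gamma')\mapsto(\iota\gamma',\iota\gamma)$. So $\nu$ is stationary for $Q$, and the time-reversal of $Q$ is its image under $\iota$.

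Let $N$ be the $\sigma$-finite law of the stationary chain $(\gamma_n)_{n\in\Z}$ with $\gamma_0$ distributed according to $\nu$, together with independent copies of $X(A)$ in the annuli between consecutive curves. Let $\Gamma$ be the unindexed family of all these loops. The measure $N$ is invariant under the shift of indices. By \eqref{gap}, it is also invariant when we apply $\iota$ and replace $n$ by $-n$. In particular, since $\gamma_n$ shrinks to $0$ as $n\to\infty$, it escapes to $\infty$ as $n\to-\infty$.

Let $\sigma$ be a measurable rule that picks from $\Gamma$ one of its loops around $0$, and put
\[
\Pi(F)=N(\Gamma\in F,\ \sigma=\gamma_0).
\]
This measure does not depend on the rule. Indeed, for another rule $\sigma'$, shift invariance gives
\[
\sum_nN(\Gamma\in F,\ \sigma=\gamma_0,\ \sigma'=\gamma_n)=\sum_nN(\Gamma\in F,\ \sigma=\gamma_{-n},\ \sigma'=\gamma_0).
\]
Taking $\sigma'(\Gamma)=\iota\sigma(\iota\Gamma)$ shows that $\Pi$ is invariant under $\iota$. The same shift of indices shows that under $\Pi$, the intensity measure of the loops around $0$ is $\nu$.

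It remains to show that $\Pi$ is a constant multiple of the law of $\Gamma_\C$. Let $\sigma_s$ pick the outermost loop around $0$ with conformal radius at most $s$. The event $\{\sigma_s=\gamma_0\}$ depends only on $\gamma_{-1}$ and $\gamma_0$. So under $\Pi$, given $\sigma_s$, the loops inside $\sigma_s$ form a nested CLE. Let $F$ be an event that depends only on the loops meeting $r\U$, and put $h(\gamma)=\PR(\Gamma_{D_\gamma}\in F)$. Then
\[
\Pi\big(F\cap\{\CR(\sigma_s)\ge4r\}\big)=\int\ind_{\{\CR(\sigma_s)\ge4r\}}\,h(\sigma_s)\,\de\Pi .
\]
As $s\to\infty$, $\CR(\sigma_s)$ increases to infinity. The left side therefore tends to $\Pi(F)$, and the integrand tends to $\PR(\Gamma_\C\in F)$ by Proposition \ref{limit}.

First let $F$ be the event that some loop in $A_0$ surrounds $0$. Then $\PR(\Gamma_\C\in F)>0$ and $\Pi(F)\le\nu(\gamma\subset A_0)<\infty$, so Fatou's lemma shows that the total mass $|\Pi|$ is finite. It is positive because $\nu\neq0$. For general $F$, dominated convergence now gives $\Pi(F)=|\Pi|\,\PR(\Gamma_\C\in F)$.

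Thus the law of $\Gamma_\C$ is invariant under $\iota$, and its loops around $0$ have intensity $\nu/|\Pi|$. Finally, $\iota$ and the maps $z\mapsto az+b$ generate the M\"obius group.
\end{proof}

\section{Proof of the symmetry of $\nu$}

\subsection{Reduction to the total mass}

For an annulus $A$, let $Z(A)\in(0,\infty]$ be the total mass of $\nu_A$, and put $Z(\emptyset)=0$. We first show that these masses determine $\nu$.

Take annuli $A'\subset A$. Let $S$ be the union of $A'^c$ with the clusters of $\LL_A$ that meet it. The set $\overline S$ has one or two components. If it has two, let $\tilde A$ be the component of its complement that separates them, which is an annulus. Otherwise put $\tilde A=\emptyset$. A curve avoids $\overline S$ exactly when it lies in $\tilde A$.

\begin{lemma}\label{cg}
We have $\nu_A(\gamma\subset A')=\EX\big(Z(\tilde A)\big)$.
\end{lemma}

\begin{proof}
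Fix a curve $\gamma\subset A'$. Define $S'$ like $S$, using only the loops of $\LL_A$ that miss $\gamma$. Applying \eqref{compact} on each side of $\gamma$ shows that $\overline{S'}$ almost surely avoids $\gamma$.

Now add the loops that meet $\gamma$, which are independent of $S'$. If none of them meets $S'$, then $S=S'$. Otherwise $S$ meets $\gamma$. By (F2), the first case has conditional probability $\exp(-\lambda_A(\gamma,\overline{S'}))$ given $S'$. Also, a loop that meets $\gamma\subset\tilde A$ leaves $\tilde A$ exactly when it meets $\overline S$. Therefore
\[
\EX\Big(\ind_{\{\gamma\subset\tilde A\}}\,e^{\lambda_A(\gamma,\tilde A^c)}\Big)=1 .
\]
Integrate this against $\nu_A$ over $\{\gamma\subset A'\}$, and use \eqref{cocycle} and Fubini's theorem.
\end{proof}

The heart of the matter is the next statement, whose proof takes up the remaining two subsections.

\begin{proposition}\label{mass}
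The mass $Z(A)$ depends only on the modulus of $A$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sym}]
By (F1), the random annulus associated with $\iota A'\subset\iota A$ has the law of $\iota\tilde A$, which has the same modulus as $\tilde A$. Lemma \ref{cg} and Proposition \ref{mass} thus give
\[
\nu_{\iota A}(\gamma\subset\iota A')=\nu_A(\gamma\subset A').
\]
When $\overline{A'}\subset A$, these masses are finite, by \eqref{finite} and the bound $\Lambda(\gamma,A^c)\le\Lambda(\overline{A'},A^c)$. The corresponding events, with $\emptyset$, form a generating $\pi$-system, and countably many of them cover $\{\gamma\subset A\}$. Hence $\iota$ maps $\nu_A$ to $\nu_{\iota A}$. Since $\Lambda$ is invariant under $\iota$ and $A$ is arbitrary, $\iota$ preserves $\nu$.
\end{proof}

\subsection{How a cluster feels a hole}

We use the following lemma of Qian and Werner \cite[Section 2]{QW}:
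\begin{quote}
\emph{For the soup in $\U$, the family of loops $\theta=\psi_{\gamma_1}(\LL_\U^{\gamma_1})$ is independent of $\gamma_1$.}
\end{quote}
Its proof takes one paragraph. For a domain $V\subset\U$, exploring the clusters that leave $V$ decides whether $\gamma_1\subset V$. On that event $\theta$ is produced by a fresh soup in the unexplored part, so it has its unconditioned law.

By conformal invariance, the law of $\theta$ is invariant under rotations and the lemma holds in every domain $D$. By the remark after \eqref{Qu}, under the marked measure, the conditional law of $\psi_\gamma(\LL_D^\gamma)$ given $\gamma$ is also that of $\theta$.

For a hole $K\subset\U$, let $G(K)$ be the probability that $K$ has a neighbourhood $V$ such that
\begin{itemize}
\item no loop of $\theta$ meets both $V$ and $\partial\U$, and
\item the loops of $\theta$ that avoid $V$ have a cluster whose closure contains $\partial\U$.
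\end{itemize}
The function $G$ is rotation invariant and non-increasing. The neighbourhood in the definition makes it \emph{continuous from outside}: if holes $K_n\supset K$ tend to $K$ in the Hausdorff distance, then $G(K_n)\to G(K)$.

\begin{lemma}\label{hole}
For every annulus $A=D\setminus K$,
\begin{equation}\label{nA}
n_A(\de\gamma)=G(\psi_\gamma K)\,\nu_A(\de\gamma).
\end{equation}
Moreover, $G$ is positive.
\end{lemma}

\begin{proof}
Almost surely, for all $\gamma\subset A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\gamma$ is a frontier of $\LL_A$, and no loop of $\LL_D\setminus\LL_A$ meets $\gamma$;
\item[(ii)] $\gamma$ is a frontier of $\LL_D$, and $\psi_\gamma(\LL_D^\gamma)$ satisfies the event that defines $G(\psi_\gamma K)$.
\end{itemize}
That (ii) implies (i) is immediate. Conversely, assume (i). The cluster of $\gamma$ in $\LL_A$ is at positive distance from $K$, by \eqref{compact}. So is the union of the loops that meet $\gamma$, since they miss $K$ and only finitely many have diameter above $\operatorname{dist}(\gamma,K)/2$. This gives (ii). Taking intensities, we obtain
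\[
e^{-\lambda_D(\gamma,K)}\,n_A(\de\gamma)=G(\psi_\gamma K)\,n_D(\de\gamma)\quad\text{on }\{\gamma\subset A\},
\]
which is \eqref{nA} by \eqref{cocycle}.

For positivity, let $A=\U\setminus B_r$ and $r<r'<1$. With positive probability, some loop $\ell_0$ of $\LL_\U$ avoids and surrounds $B_{r'}$, and no loop meets both $B_r$ and $\partial B_{r'}$; these two events are independent. We claim that $\gamma_1$ is then a frontier of $\LL_A$.

Let $W$ be the component of $\ell_0^c$ that contains $B_{r'}$. It lies inside $\gamma_1$ and contains all loops that meet $B_r$. If the cluster $C$ of $\gamma_1$ has no such loop, the claim is clear. Otherwise, each loop of $C$ not contained in $W$ is joined by a chain to a loop in $W$. Stopped when it first meets $\overline W$, this chain uses only loops of $\LL_A$ and reaches $\partial W\subset\ell_0$. So the cluster of $\ell_0$ in $\LL_A$ contains $C\setminus W$ and $\partial W$. Its closure therefore contains $\gamma_1$, which proves the claim.

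Thus $n_A\neq0$, and by \eqref{nA}, $G(\psi_\gamma B_r)>0$ for some $\gamma\subset A$. Schwarz's lemma gives $B_r\subset\psi_\gamma B_r$, so $G(B_r)>0$. Every hole in $\U$ lies in some $B_r$ with $r<1$.
\end{proof}

\begin{lemma}\label{ratio}
Let $\varphi:\U\setminus K\to\U\setminus K^*$ be a direct conformal map. For a hole $H$ with $K\subset H\subset\U$, put $H^*=\U\setminus\varphi(\U\setminus H)$. Then
\[
\frac{G(H)}{G(K)}=\frac{G(H^*)}{G(K^*)} .
\]
\end{lemma}

\begin{proof}
Take holes $K_1\subset H_1\subset\U$ that contain $K$ and $H$ in their respective interiors. Put $A=\U\setminus K_1$ and $A'=\U\setminus H_1$. By \eqref{nA} and \eqref{cocycle}, on $\{\gamma\subset A'\}$,
\[
\frac{\de n_{A'}}{\de n_A}(\gamma)=e^{\lambda_A(\gamma,H_1)}\,\frac{G(\psi_\gamma H_1)}{G(\psi_\gamma K_1)} .
\]
The left side and the exponential are invariant under $\varphi$. So for $\nu$-almost every $\gamma\subset A'$,
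\[
\frac{G(\psi_\gamma H_1)}{G(\psi_\gamma K_1)}=\frac{G(\psi_{\varphi\gamma}H_1^*)}{G(\psi_{\varphi\gamma}K_1^*)} .
\]
By \eqref{finite}, there are such curves $\gamma$ arbitrarily close to $\partial\U$. As $\gamma$ approaches $\partial\U$, so does $\varphi\gamma$, and both $\psi_\gamma$ and $\psi_{\varphi\gamma}$ tend to the identity locally uniformly in $\U$.

Now let $K_1$ and $H_1$ decrease to $K$ and $H$, each time choosing $\gamma$ close enough to $\partial\U$. The four holes in the last display then contain $H,K,H^*,K^*$ respectively, and converge to them. Continuity from outside gives the result.
\end{proof}

The following lemma, proved in the last subsection, is deterministic. It uses only Lemma \ref{ratio} and the fact that $G$ is positive, monotone and rotation invariant.

\begin{lemma}\label{modulus}
There is a positive function $g$ such that $G(K)=g(\Mod(\U\setminus K))$ for all holes $K\subset\U$.
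\end{lemma}

\begin{proof}[Proof of Proposition \ref{mass}]
For $A=D\setminus K$, Lemmas \ref{hole} and \ref{modulus} give
\[
Z(A)=\int\frac{n_A(\de\gamma)}{g(\Mod(D_\gamma\setminus K))} .
\]
The right side is invariant under direct conformal maps of $A$.
\end{proof}

\subsection{Averaging over rotations}

We now prove Lemma \ref{modulus}. By Schwarz reflection, a direct map $\varphi:\U\setminus K\to\U\setminus K^*$ induces an orientation-preserving real-analytic diffeomorphism of $\partial\U$. Every such diffeomorphism arises in this way, with $K=B_r$ for $r$ close to $1$. Put
\[
\chi(\varphi)=\log G(K^*)-\log G(K).
\]
Any two admissible holes $K$ lie in a common $B_r$, so by Lemma \ref{ratio}, $\chi$ depends only on the diffeomorphism. Hence
\[
\chi(\varphi_1\circ\varphi_2)=\chi(\varphi_1)+\chi(\varphi_2),
\]
and $\chi$ vanishes on rotations. We have to show that $\chi=0$.

Write $\varphi(e^{ix})=e^{if(x)}$ with $f=\id+v$, where $v$ is analytic, $2\pi$-periodic and real on $\R$. We write $\chi(f)$ for $\chi(\varphi)$. Let $\|v\|_\eta$ be the supremum of $|v|$ on the strip $\{|\im x|<\eta\}$. In the first two steps, $\eta>0$ is fixed.

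\begin{enumerate}
\item \emph{There is a constant $C$ such that $|\chi(\id+v)|\le C\|v\|_{2\eta}$ whenever $\|v\|_{2\eta}$ is small enough.}

The function $s\mapsto\log G(B_{e^{-s}})$ is monotone, so it is differentiable at some $s\in(0,\eta)$. Let $\eps=\|v\|_{2\eta}$ be small. Cauchy's estimate gives $|v'|\le\eps/\eta<1$ on $\{|\im x|<\eta\}$. So $f$ is injective on this strip and maps its upper half into the upper half-plane. Thus $K=B_{e^{-s}}$ is admissible, and
\[
B_{e^{-s-\eps}}\subset K^*\subset B_{e^{-s+\eps}} .
\]
The claim follows from the monotonicity of $G$ and the choice of $s$.

\item \emph{We have $\chi(\id+v)=o(\|v\|_{4\eta})$ as $\|v\|_{4\eta}\to0$.}

Let $\eps=\|v\|_{4\eta}$, fix an integer $m\ge1$, and put $v_k=v(\cdot+2\pi k/m)$. Each $\id+v_k$ is conjugate to $\id+v$ by a rotation. So $\Phi=(\id+v_m)\circ\cdots\circ(\id+v_1)$ satisfies $\chi(\Phi)=m\chi(\id+v)$.

Suppose that $m\eps<\eta$. A point of $\{|\im x|<2\eta\}$ moves by at most $m\eps$ in the course of this composition. It therefore stays in $\{|\im x|<3\eta\}$, where $|v_k'|\le\eps/\eta$. Hence
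\[
\Big\|\Phi-\id-\sum_kv_k\Big\|_{2\eta}\le\frac{m^2\eps^2}{\eta} .
\]
The Fourier coefficients of $v$ satisfy $|\hat v_j|\le\eps e^{-4\eta|j|}$, and $\sum_kv_k(x)=m\sum_{j\in m\Z}\hat v_je^{ijx}$. Hence
\[
\Big\|\sum_kv_k-m\hat v_0\Big\|_{2\eta}\le\frac{2m\eps}{e^{2\eta m}-1} .
\]
Subtracting the real constant $m\hat v_0$ from $\Phi$ amounts to composing with a rotation, which does not change $\chi$. Applying Step 1 to $\Phi-m\hat v_0$, we find that for small $\eps$,
\[
|\chi(\id+v)|\le C\eps\Big(\frac{m\eps}{\eta}+\frac{2}{e^{2\eta m}-1}\Big).
\]
Divide by $\eps$, let $\eps\to0$, and then let $m\to\infty$.

\item \emph{We have $\chi(f)=0$ for every $f=\id+v$.}

For $t\in[0,1]$, the map $f_t=\id+tv$ is again an analytic diffeomorphism, and
\[
f_{t+\delta}\circ f_t^{-1}=\id+\delta\,(v\circ f_t^{-1}).
\]
By compactness and the inverse function theorem, there is $\eta>0$ such that the functions $v\circ f_t^{-1}$ are holomorphic and uniformly bounded on $\{|\im x|<4\eta\}$. Step 2 gives $\chi(f_{t+\delta})-\chi(f_t)=o(\delta)$. So $t\mapsto\chi(f_t)$ has zero derivative, and $\chi(f)=\chi(\id)=0$.
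\end{enumerate}

This proves Lemma \ref{modulus}, and completes the proofs of Theorems \ref{main} and \ref{second}. \qed

\end{document}
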